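\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pot}{\partial w}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HHH}{\mathrm{HHH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wri}{wr}

\title[Additivity and independence of $\SL_n$ concordance invariants]
{Additivity and independence of concordance invariants from $\SL_n$ knot cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Khovanov--Rozansky cohomology, knot concordance, twisted torus knots}

\begin{document}

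\begin{abstract}
Lewark and Lobb showed that their concordance invariant $\gimel_n(K)\colon[0,1]\to\R$ is additive up to an error of absolute value at most $2t$. We show that the error lies between $0$ and $\max\{0,(3t-1)/2\}$, and that both bounds are optimal for every $n\geq3$ and every $t$.

The extremal examples come from twisted torus knots, which we study through the stable cohomology of torus knots. The same method proves Lewark's conjecture that $\tau$ and the $\SL_n$ Rasmussen invariants $s_2,s_3,s_4,\ldots$ are linearly independent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Where the questions come from}
The $\SL_n$ Khovanov--Rozansky complex \cite{KR} of a knot $K$, taken with the potential $x^n-x^{n-1}$, is filtered both by quantum degree and by powers of $x$. From these two filtrations Lewark and Lobb \cite{LL} extracted a piecewise linear function $\gimel_n(K)\colon[0,1]\to\R$. Like the invariant $\Upsilon$ of knot Floer homology, it depends only on the smooth concordance class of $K$ and bounds the slice genus. Unlike $\Upsilon$, it is not additive in general. We write
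\[
D_n(K_1,K_2)=\gimel_n(K_1\# K_2)-\gimel_n(K_1)-\gimel_n(K_2)
\]
for the defect. Theorems 1.4 and 1.6 of \cite{LL} state that
\begin{equation}\label{eq:old}
|D_n(K_1,K_2)(t)|\leq 2t\qquad\text{and}\qquad D_n(K_1,K_2)(1)\geq0 .
\end{equation}
It is also shown there that the slope $\gimel_n(K)'(0)$ is a slice-torus homomorphism, and that $\gimel_2$ is linear and equivalent to Rasmussen's invariant, so that $D_2=0$.

This paper answers two questions. What are the best bounds on $D_n$ for $n\geq3$? And does each value of $n$ give a new homomorphism?

\subsection{Some earlier independence results}
The second question predates $\gimel_n$. Gornik's potential $x^n-1$ yields a concordance homomorphism $s_n$ with values in $\frac{2}{n-1}\Z$ \cite{Lob09,Wu09,Lob12}. We normalize it as in \cite{Lew}, so that it equals twice the genus on positive torus knots and $s_2$ is Rasmussen's invariant.

Hedden and Ording \cite{HO} proved that $s_2\neq2\tau$, where $\tau$ is the Ozsv\'ath--Szab\'o invariant. Lewark \cite{Lew} proved that neither $\tau$ nor $s_2$ is a linear combination of the $s_n$ with $n\geq3$. With the help of a computer, he also showed that $s_3$ is not a combination of the $s_n$ with $n\geq4$, and that $\tau,s_2,s_3,s_n$ are independent for each fixed $n\geq4$. He conjectured that $\tau,s_2,s_3,s_4,\ldots$ are linearly independent. Later work has varied the potential \cite{LL16} and the characteristic \cite{Sch}, but as far as we know it was still open whether the $s_n$ span an infinite-dimensional space.

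\subsection{Main results}
First, $\gimel_n$ is superadditive on the whole interval and additive on its first third.

\begin{theorem}\label{thm:bound}
For all $n\geq2$, all knots $K_1,K_2$ and all $t\in[0,1]$,
\[
0\leq D_n(K_1,K_2)(t)\leq\max\Bigl\{0,\frac{3t-1}{2}\Bigr\}.
\]
\end{theorem}

The lower bound is attained when $K_2$ is the unknot. The upper bound is attained too, which is considerably harder to prove.

\begin{theorem}\label{thm:sharp}
For every $n\geq3$ there is a knot $J$ such that
\[
D_n(J,J)(t)=\max\Bigl\{0,\frac{3t-1}{2}\Bigr\}\qquad\text{for all }t\in[0,1].
\]
\end{theorem}

Thus Theorem~\ref{thm:bound} is the optimal form of \eqref{eq:old}. Our examples are built from the following knots.

\begin{definition}
For $2\leq j\leq k$ and $d,\ell\geq1$, the twisted torus knot $K(k,j;d,\ell)$ is the closure of the $k$-strand braid
\[
(\sigma_1\cdots\sigma_{j-1})^{j\ell}\,(\sigma_1\cdots\sigma_{k-1})^{-(kd+1)} .
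\]
\end{definition}

In Theorem~\ref{thm:sharp} one may take for $J$ the sum of $n-1$ copies of $K(2n-1,3;d,\ell)$, with $\ell\gg d\gg0$. When $j=2$ we can compute the homomorphisms for all $n$ at once.

\begin{theorem}\label{thm:formula}
Let $k\geq2$, $d>\binom k2$ and $\ell\geq k^2d$, and put $K=K(k,2;d,\ell)$. Then for all $n\geq2$,
\[
\gimel_n(K)'(0)=-\frac{s_n(K)}2=\binom k2d-\ell+\frac{\max\{n-k+1,0\}}{n-1}.
\]
\end{theorem}

The value of $n$ at which this formula changes its behavior moves with $k$. This leads to a proof of Lewark's conjecture.

\begin{theorem}\label{thm:indep}
The homomorphisms $\tau,s_2,s_3,s_4,\ldots$ are linearly independent, and so are $\tau,\gimel_2'(0),\gimel_3'(0),\ldots$. Moreover, for every finitely supported sequence of integers $(m_n)_{n\geq2}$ there is a knot $L$ with
\[
\gimel_n(L)'(0)=-\frac{s_n(L)}2=\frac{m_n}{n-1}\qquad\text{for all }n\geq2.
\]
\end{theorem}

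\subsection{Discussion}
The proof of Theorem~\ref{thm:bound} is elementary. It uses the saddle map with which Lewark and Lobb treated $t=1$.

For the other results we never compute the full cohomology of a knot. We use instead a map $\chi$ from the equivariant complex of a braid closure to the ground ring, dual to the transverse class of Plamenevskaya and Wu \cite{Pla,Wu08}. The idea of reading concordance invariants from such an image ideal, or dually from a divisibility, appears in work of Kronheimer and Mrowka \cite{KM} and of Sano and Sato \cite{SS}. Our main observation is that, for $K(k,j;d,\ell)$ with $j\in\{2,3\}$ and $\ell\gg d\gg0$, the image of $\chi$ is controlled by torsion in the stable cohomology of the torus knots on $k$ strands (Propositions~\ref{prop:obstruct} and~\ref{prop:realize}). The choice of examples was guided by the flag Hilbert scheme picture of Gorsky, Negu\c{t} and Rasmussen \cite{GNR}, which plays no role in the proofs.

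We need two results about stable cohomology, both stated in Theorem~\ref{thm:stable}. One is Hogancamp's computation of the triply graded theory \cite{Hog}. The other is the computation by Ballinger, Gorsky, Hogancamp and Wang \cite{BGHW} of the first differential of Rasmussen's spectral sequence, which had been predicted in \cite{GOR,GORS}. We do not assume the conjectured collapse of that spectral sequence.

\section{Definitions and conventions}\label{sec:defs}

Fix $n\geq2$, and let
\[
p(X)=X^n+a_{n-1}X^{n-1}+\dots+a_0,\qquad R=\CC[x,a_0,\ldots,a_{n-1}]/(p(x)),
\]
with quantum degrees $\deg x=2$ and $\deg a_i=2(n-i)$. We write $C(K)$ for Krasner's equivariant complex \cite{Kra}, a finite complex of graded free $R$-modules. We raise its quantum grading by $n-1$, so that the unknot has the complex $R$ and all quantum degrees are even.

We use the following facts from \cite[Sections 4 and 5]{LL}. The graded homotopy type of $C(K)$ is a knot invariant, and
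\begin{equation}\label{eq:kunneth}
C(K_1\# K_2)\simeq C(K_1)\otimes_RC(K_2).
\end{equation}
A monic polynomial $\pot$ of degree $n$ and a root $\alpha$ of $\pot$ determine a specialization $R\to\CC$, by $p\mapsto\pot$ and $x\mapsto\alpha$. If $\alpha$ is a simple root, then $C(K)\otimes_R\CC$ has one-dimensional cohomology, in cohomological degree $0$. This complex is filtered by the quantum degrees of a homogeneous basis of $C(K)$.

\begin{definition}
For a simple root $\alpha$ of $\pot$, let $\rho_{\pot,\alpha}(K)$ be the least filtration level of a cocycle in $C(K)\otimes_R\CC$ that is not a coboundary. Let $\nu_{\pot,\alpha}(K)=\rho_{\pot,\alpha}(K)/(2n-2)$.
\end{definition}

These are the reduced invariants of \cite{LL16,LL}. The filtration level of a cohomology class is additive under tensor products over $\CC$, because a finite-dimensional filtered complex is a filtered direct sum of one-dimensional complexes and acyclic two-dimensional ones. So $\nu_{\pot,\alpha}$ is additive by \eqref{eq:kunneth}. We record the comparison with $s_n$ in our normalization.

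\begin{lemma}\label{lem:gornik}
We have $s_n=-2\nu_{x^n-1,1}$.
\end{lemma}

\begin{proof}
By \cite{Lob12}, the unreduced cohomology with potential $x^n-1$ has filtration levels $s',s'+2,\ldots,s'+2n-2$, where $s'=(1-n)s_n$. The number $\rho=\rho_{x^n-1,\alpha}$ is the same for all roots $\alpha$, as one sees by rescaling each basis element of degree $2m$ by $\alpha^m$. A non-zero class remains non-zero modulo $x-\alpha$ for some $\alpha$, so $s'\geq\rho$. On the other hand, multiplying optimal reduced cocycles by $(x^n-1)/(x-\alpha)$ gives classes of level at most $\rho+2n-2$ which span the cohomology. So $s'\leq\rho$.
\end{proof}

Next we put the definition of $\gimel_n$ in a convenient form. Let $A=\CC[x]/(x^n-x^{n-1})$ and $C_A(K)=C(K)\otimes_RA$. Since $x^{n-1}\in A$ is idempotent, $x^{n-1}C_A(K)$ is a direct summand of $C_A(K)$. It maps isomorphically to $C_A(K)/(x-1)$, and its cohomology is spanned by the Gornik class $[\psi]$.

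Let $b$ run through a homogeneous basis of $C(K)$. The vectors $x^ib$ with $0\leq i\leq n-1$ form a basis of $C_A(K)$ adapted to both the quantum filtration and the $x$-filtration. In the filtration $\mathcal G_t$ of \cite[Definition 2.1]{LL}, the vector $x^ib$ therefore has level
\begin{equation}\label{eq:level}
|x^ib|_t=t(\deg b+2i)-(1-t)i=t\deg b+(3t-1)i .
\end{equation}
The level of any cochain is the largest level of a basis vector occurring in it. Let $\gamma_t(K)$ be the least level of a representative of $[\psi]$. Subtracting the value for the unknot, we have
\begin{equation}\label{eq:gimel}
\gimel_n(K)(t)=\frac{\gamma_t(K)}{2n-2}-\frac{3t-1}2 .
\end{equation}

\section{Proofs of the inequalities}

In this section $\rho$ and $\nu$ refer to $\pot=x^n-x^{n-1}$ and $\alpha=1$, and we put $\lambda=3t-1$.

\begin{proposition}\label{prop:cone}
For every knot $K$,
\[
t\nu(K)-\max\{0,\lambda/2\}\leq\gimel_n(K)(t)\leq t\nu(K).
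\]
In particular $\gimel_n(K)(t)=t\nu(K)$ for $t\leq1/3$, and $\gimel_n(K)'(0)=\nu(K)$.
\end{proposition}

\begin{proof}
Multiplying an optimal cocycle of $C_A(K)/(x-1)$ by $x^{n-1}$ gives $\gamma_t(K)\leq t\rho(K)+\lambda(n-1)$. Conversely, a representative of $[\psi]$ is not a coboundary modulo $x-1$, so it involves some $x^ib$ with $\deg b\geq\rho(K)$. Hence $\gamma_t(K)\geq t\rho(K)+\min\{0,\lambda(n-1)\}$. Now apply \eqref{eq:gimel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
For $t\leq1/3$ the defect vanishes by Proposition~\ref{prop:cone}, so suppose that $\lambda>0$. Put $C_1=C_A(K_1)$ and $C_2=C_A(K_2)$, and write $x_1,x_2$ for the actions of $x$ on the two factors of $C_1\otimes_\CC C_2$. Consider the cochain maps
\[
C_1\otimes_\CC C_2\longrightarrow C_1\otimes_AC_2\longrightarrow C_1\otimes_\CC C_2 .
\]
The first is the quotient by $x_1-x_2$. The second is multiplication by the polynomial
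\[
\omega=\frac{\pot(x_1)-\pot(x_2)}{x_1-x_2},
\]
which is well defined because $(x_1-x_2)\omega$ acts as zero. Since $\omega(1,1)=1$, both maps preserve $\psi_1\otimes\psi_2$. In the middle complex this cocycle spans the cohomology of the summand cut out by $x^{n-1}$, so its class has level $\gamma_t(K_1\# K_2)$. In the outer complexes its class has level $\gamma_t(K_1)+\gamma_t(K_2)$.

Reduction by $x^n=x^{n-1}$ only lowers exponents, and $\omega$ has degree $n-1$. Since $\lambda>0$, formula \eqref{eq:level} shows that the first map does not raise levels, and that the second raises them by at most $\lambda(n-1)$. Therefore
\[
-\lambda(n-1)\leq\gamma_t(K_1\# K_2)-\gamma_t(K_1)-\gamma_t(K_2)\leq0 .
\]
By \eqref{eq:gimel}, this says that $0\leq D_n(K_1,K_2)(t)\leq\lambda/2$.
\end{proof}

\section{Equivariant cohomology and twisting}

\subsection{Soergel bimodules}
Fix $k\geq2$. Let $\one=\CC[x_1,\ldots,x_k]$, and let $B_i$ be the tensor product of two copies of $\one$ over the polynomials symmetric in $x_i$ and $x_{i+1}$. Soergel bimodules are the summands of sums of shifted products of the $B_i$. We write tensor products over $\one$ by juxtaposition, and work in the homotopy category of bounded above complexes. Bidegrees are listed as (quantum, cohomological).

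The Rouquier complex $\langle\beta\rangle$ of a braid is the product of the mutually inverse complexes
\[
\langle\sigma_i\rangle=[\one\to B_i\{-2\}],\qquad\langle\sigma_i^{-1}\rangle=[B_i\to\one],
\]
in which $\one$ has cohomological degree $0$. The second differential is multiplication.

For a Soergel bimodule $M$, write $x_i$ and $x_i'$ for the left and right actions. The Hochschild cohomology $\HH^*(M)$ is the cohomology of $M\otimes\Lambda[\theta_1,\ldots,\theta_k]$ with respect to $\sum(x_i-x_i')\theta_i$. It is free over $\one$ \cite{Ras}. If $W$ is an antiderivative of $p$, the operator
\[
\sum_i\frac{W(x_i)-W(x_i')}{x_i-x_i'}\,\frac{\partial}{\partial\theta_i}
\]
induces a differential $\delta$ on $\HH^*(M)[a_0,\ldots,a_{n-1}]$. It is natural in $M$ and lowers Hochschild degree by one. Let $\F(M)$ be its cokernel in Hochschild degree $0$. This is an $R$-module, with $x$ acting as $x_1$. The following is the equivariant form of Rasmussen's description of $\SL_n$ cohomology \cite{Ras}; see also \cite[Sections 3 and 7]{BGHW}.

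\begin{proposition}\label{prop:model}
The differential $\delta$ is exact in positive Hochschild degrees, and $\F(M)$ is free over $R$. If a braid $\beta$ of writhe $\wri(\beta)$ closes to a knot $K$, then $C(K)$ is equivalent to $\F\langle\beta\rangle$ with quantum degrees raised by $(n-1)(1-k-\wri(\beta))$.
\end{proposition}

\begin{proof}
It suffices to consider products $M$ of the $B_i$. Exactness is proved for $p=X^n$ in \cite[Section 5]{Ras}, and follows for the universal $p$ from the graded Nakayama lemma.

The identification of the complexes now goes as in \cite{Ras}. The matrix factorization of the open graph corresponding to $M$ is a Koszul factorization on a regular sequence presenting $M$. Dividing by this sequence and closing the graph leaves $M[a_0,\ldots,a_{n-1}]\otimes\Lambda[\theta_1,\ldots,\theta_k]$ with the sum of the two operators above, and turns the edge maps into those of the Rouquier complex. By exactness, the resulting cohomology is naturally $\F(M)$. So $\F(M)$ is Krasner's module for the closed graph, which is free over $R$.

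The shift is read from the oriented resolution. Each circle and each positive crossing contributes $1-n$, while each negative crossing and our normalization contribute $n-1$.
\end{proof}

For a complex $X$ of Soergel bimodules and a commutative $R$-algebra $V$, let $H_V(X)$ be the cohomology of $\F(X)\otimes_RV$. As usual, $\HHH(X)$ is the cohomology of $\HH^*(X)$ with respect to the differential of $X$.

\subsection{Stable cohomology}
In the next theorem, (i)--(iii) are due to Hogancamp \cite[Sections 1 and 4]{Hog}, and (iv) is \cite[Theorems 1.11 and 7.7]{BGHW}. We use the indexing of \cite{BGHW}. The complex $P_j$ is the limit of the Rouquier complexes of the negative torus braids on the first $j$ strands.

\begin{theorem}[\cite{Hog,BGHW}]\label{thm:stable}
There are complexes $P_1=\one,P_2,\ldots,P_k=P$ and maps $\eta_j\colon\one\to P_j$ with the following properties.
\begin{enumerate}[label=(\roman*)]
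\item We have $B_iP_j\simeq0\simeq P_jB_i$ for $i<j$. The cone of $\eta_j$ is equivalent to a complex $N_j$ in negative cohomological degrees, whose terms are summands of sums of shifted non-empty products of $B_1,\ldots,B_{j-1}$.
\item For $j\geq2$, there is an endomorphism $U_j$ of $P_j$ of bidegree $(2j,2-2j)$ whose cone $Q_j$ is equivalent to the cone of a map from a shift of $P_{j-1}$ to $P_{j-1}\langle\beta_j\rangle$, where $\beta_j$ is a Jucys--Murphy braid.
\item We have $\HHH(P)=\CC[u_0,\ldots,u_{k-1}]\otimes\Lambda[\xi_0,\ldots,\xi_{k-1}]$, where $u_i$ and $\xi_i$ have Hochschild degrees $0$ and $1$. The unit is the class of $\eta_k$, the subring $\CC[u_0,\ldots,u_{k-1}]$ is the endomorphism ring of $P$, and $x$ acts as $u_0$. With gradings collapsed so that $\delta$ has bidegree $(0,1)$, the bidegrees of $u_i$ and $\xi_i$ are $(2i+2,-2i)$ and $(2i+2n,-2i-1)$.
\item For a suitable choice of these generators, $\delta$ induces the derivation with $\delta u_i=0$ and
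\[
\sum_i\delta(\xi_i)z^i\equiv p\Bigl(\sum_iu_iz^i\Bigr)\pmod{z^k}.
\]
\end{enumerate}
\end{theorem}

We say that a complex $X$ is \emph{built from $P$} if it arises from shifts of $P$ by taking finitely many cones. For such $X$, part (i) shows that $\eta_jX\colon X\to P_jX$ is an equivalence. Hence $U_j$ acts on $X$, naturally in $X$, and $Q_jX$ is the cone of this action. The next lemma is implicit in \cite{Hog}.

\begin{lemma}\label{lem:Q}
Let $2\leq j\leq k$.
\begin{enumerate}[label=(\roman*)]
\item The product $Q_2\cdots Q_j$ is equivalent to a bounded complex.
\item After rescaling, $U_j$ acts on $P$ as $u_{j-1}$.
\item There is a map $P\to P^{(j)}:=Q_{j+1}\cdots Q_kP$ which induces on $\HHH$ the quotient by $u_j,\ldots,u_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by induction from Theorem~\ref{thm:stable}(ii), since $Q_{j-1}P_{j-1}\simeq Q_{j-1}$.

For degree reasons $U_j$ acts on $P$ as $\kappa_ju_{j-1}$, with $\kappa_j\in\CC$. Let $X$ be built from $P$, so that $Q_jX\simeq(Q_jP)X$. If $\kappa_j=0$, then $Q_jX$ is a sum of two shifts of $X$. If $\kappa_j\neq0$ and $u_{j-1}$ is injective on $\HHH(X)$, then $\HHH(Q_jX)$ is its cokernel. It follows that $\HHH(Q_2\cdots Q_kP)$ is a non-zero sum of shifts of
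\[
\HHH(P)/(u_{j-1}:\kappa_j\neq0).
\]
But $Q_2\cdots Q_kP\simeq Q_2\cdots Q_k$ is equivalent to a bounded complex, so no $\kappa_j$ vanishes. This proves (ii), and the same computation proves (iii).
\end{proof}

We identify $R$ with the subring $\CC[x,a_1,\ldots,a_{n-1}]$ of $\CC[x,a_0,\ldots,a_{n-1}]$, and expand
\[
p(x+y)=c_0+c_1y+\dots+c_ny^n .
\]
The larger ring is then the polynomial ring $R[c_0]$. For $m\geq1$ we have $c_m\in R$, of degree $2(n-m)$, with $c_n=1$; we set $c_m=0$ for $m>n$. Put $v(z)=u_1z+\dots+u_{k-1}z^{k-1}$, and define $f_1,\ldots,f_{k-1}$ by
\begin{equation}\label{eq:f}
\sum_{m\geq1}c_mv(z)^m\equiv\sum_{i=1}^{k-1}f_iz^i\pmod{z^k}.
\end{equation}
Let $I_V\subseteq V[u_1,\ldots,u_{k-1}]$ be the ideal generated by the $f_i$. We write $1_P\in H^0_V(P)$ for the class of $\eta_k$.

\begin{lemma}\label{lem:ss}
The Hochschild degree gives a spectral sequence converging to $H_V(P)$ with
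\[
E_1=V[c_0,u_1,\ldots,u_{k-1}]\otimes\Lambda[\xi_0,\ldots,\xi_{k-1}],\qquad\delta\xi_0=c_0,\quad\delta\xi_i=f_i\ \ (i\geq1).
\]
It maps to a spectral sequence converging to $H_V(P^{(j)})$, whose first page is obtained by setting $u_j=\dots=u_{k-1}=0$. If $V$ is graded, all differentials have bidegree $(0,1)$. The ideal $I_V$ annihilates $1_P$, and a power of $I_V$ annihilates all of $H_V(P)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:model}, $\HH^*(M)\otimes_{\CC[x]}R[c_0]$ is a resolution of finite length of the free $R$-module $\F(M)$ by free $R$-modules. So it remains a resolution after tensoring with $V$. Thus $H_V(X)$ is the total cohomology of the double complex $\HH^*(X)\otimes_{\CC[x]}V[c_0]$.

Filter this by Hochschild degree. If $\HHH(X)$ is free over $\CC[x]$, then the first page is $\HHH(X)\otimes_{\CC[x]}V[c_0]$. Theorem~\ref{thm:stable} and Lemma~\ref{lem:Q}(iii) now give the stated pages.

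For $X=P$, the elements of $I_V$ are boundaries in Hochschild degree $0$, which is the bottom step of the filtration. Hence they annihilate $1_P$. They also annihilate the Koszul homology $E_2$. As the filtration has $k+1$ steps, $I_V^{k+1}$ annihilates $H_V(P)$.
\end{proof}

\subsection{Twisted torus knots}
From now on $j\in\{2,3\}$. Put
\[
F=\langle(\sigma_1\cdots\sigma_{j-1})^{j\ell}\rangle,\qquad T=\langle(\sigma_1\cdots\sigma_{k-1})^{-(kd+1)}\rangle,
\]
so that $FT$ is the Rouquier complex of the braid defining $K(k,j;d,\ell)$. The complex $F$ lies in non-negative cohomological degrees, and $T$ lies in degrees between $-(k-1)(kd+1)$ and $0$. Both have $\one$ in degree $0$. This gives a projection $\varepsilon\colon F\to\one$ and an inclusion $\iota\colon\one\to T$.

We have $\F(\one)=\one[a_0,\ldots,a_{n-1}]/(p(x_1),\ldots,p(x_k))$, and the image of $\F(B_i)\to\F(\one)$ is generated by $x_i-x_{i+1}$. Hence $H^0_V(T)=V$, generated by the class of $\iota$. We obtain a degree-preserving cochain map
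\[
\chi\colon\F(FT)\xrightarrow{\ \varepsilon T\ }\F(T)\longrightarrow H_R^0(T)=R,
\]
and we also write $\chi$ for the induced maps $H^0_V(FT)\to V$.

Given $\pot$ and a simple root $\alpha$, let $V_{\pot,\alpha}=\CC[h]$, with $\deg h=2$. We make this a graded $R$-algebra by sending an element of degree $2m$ to $h^m$ times its specialization at $(\pot,\alpha)$.

\begin{lemma}\label{lem:mu}
Let $V=V_{\pot,\alpha}$, and suppose that $\chi(H^0_V(FT))=(h^\mu)$. If $\beta$ is the braid defining $K=K(k,j;d,\ell)$, then
\[
\rho_{\pot,\alpha}(K)=(n-1)(1-k-\wri(\beta))+2\mu .
\]
\end{lemma}

\begin{proof}
At $h=1$ the cohomology is one-dimensional, and $\chi$ is non-zero on it. So a cocycle there is a coboundary if and only if $\chi$ vanishes on it. Setting $h=1$ identifies the homogeneous cocycles of degree $2m$ over $V$ with the cocycles of level at most $2m$. The least level of a non-trivial cocycle is therefore $2\mu$, before the shift of Proposition~\ref{prop:model}.
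\end{proof}

The following estimate is the usual reason that infinite twists converge \cite{Roz,Hog}.

\begin{lemma}\label{lem:twist}
The complex $F^{-1}N_j$ is equivalent to one in cohomological degrees at most $-2\ell-1$. There is a map $\pi\colon T\to P$ with $\pi\iota=\eta_k$, whose cone is equivalent to a complex in degrees at most $-2d-1$.
\end{lemma}

\begin{proof}
For $i<j$, the negative full twist on $j$ strands is a negative word ending in $\sigma_i^{-2}$. Since it is central, its $\ell$-th power is a negative word ending in $\sigma_i^{-2\ell}$. Now $\langle\sigma_i^{-1}\rangle B_i$ is equivalent to a shifted copy of $B_i$ in cohomological degree $-1$. So $F^{-1}B_i$ is equivalent to a complex in degrees at most $-2\ell$. Applying this to each term of $N_j$ proves the first claim.

In the same way, $TN_k$ is equivalent to a complex in degrees at most $-2d-1$. The map $\iota P\colon P\to TP$ is an equivalence, because all other terms of $T$ annihilate $P$. We take $\pi=(\iota P)^{-1}\circ(T\eta_k)$, whose cone is $TN_k$.
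\end{proof}

In particular, $H^0_V(P)$ is freely generated over $V$ by $1_P$. The next two propositions compare the image of $\chi$ with torsion in $H_V(P)$. The first restricts the image.

\begin{proposition}\label{prop:obstruct}
Let $\ell\geq k^2d$ and $m=\lfloor\ell/(j-1)\rfloor$. Then every $e\in H^0_V(FT)$ satisfies
\[
\chi(e)\,u_{j-1}^m1_P=0\quad\text{in }H_V(P).
\]
\end{proposition}

\begin{proof}
The map $U_j^m\eta_j\varepsilon\colon F\to P_j$ has cohomological degree $-2(j-1)m\geq-2\ell$. By Lemma~\ref{lem:twist}, $\Hom(F,N_j)=\Hom(\one,F^{-1}N_j)$ vanishes in this degree. So there is a map $g\colon F\to\one$ of the same degree with $\eta_jg=U_j^m\eta_j\varepsilon$. Since
\[
2(j-1)m\geq2k^2d-2>(k-1)(kd+1),
\]
the class $(gT)(e)$ lies in a cohomological degree in which $T$ is zero. Applying $\eta_j\otimes\pi$, we obtain
\[
0=(U_j^m\eta_j\varepsilon\otimes\pi)(e)=\chi(e)\,(U_j^m\eta_j\otimes P)(1_P)
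\]
in $H_V(P_jP)$. Under the equivalence $P_jP\simeq P$, the right-hand side is $\chi(e)u_{j-1}^m1_P$ by Lemma~\ref{lem:Q}(ii).
\end{proof}

The second produces classes. In part (ii) we also arrange that the class dies under a given specialization.

\begin{proposition}\label{prop:realize}
Let $c\in R$ be homogeneous.
\begin{enumerate}[label=(\roman*)]
\item Let $j=2$, and suppose that $cu_1^a\in I_R$, where $a\geq1$. For all $d>a$ and all $\ell$, there is a homogeneous $e\in H^0_R(FT)$ with $\chi(e)=c$.
\item Let $j=3$, and suppose that $I_R$ contains a power of $u_1$ and the product of $c$ with a power of $u_2$. Let $V$ be an $R$-algebra in which $c$ vanishes, and such that $I_V$ contains a power of $u_2$. For all sufficiently large $d$ and all $\ell$, there is a homogeneous $e\in H^0_R(FT)$ with $\chi(e)=c$ whose image in $H^0_V(FT)$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
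Let $Z_i(a)$ be the fiber of $U_i^a$, that is, its cone shifted so that the projection $Z_i(a)\to P_i$ onto the source of $U_i^a$ has bidegree $(0,0)$. We use $Z=Z_2(a)$ in case (i), and $Z=Z_2(a)Z_3(b)$ for suitable $a,b$ in case (ii). The projections, together with $P_2P_3\simeq P_3$, give a map $\zeta\colon Z\to P_j$.

\emph{Step 1: lifting $c1_P$ to a homogeneous class $e'\in H^0_R(ZP)$.}
Let $X$ be built from $P$. By the long exact sequence of the fiber, a homogeneous class $y\in H^0_R(X)$ killed by $U_i^a$ lifts to $H^0_R(Z_i(a)X)$. Together with Lemma~\ref{lem:ss}, this gives $e'$ in case (i).

Suppose in addition that $y$ maps to zero in $H_V(X)$, and that $U_i^{a'}$ annihilates $H_V(X)$. The image of the lift in $H_V(Z_i(a)X)$ then comes from the target copy of $H_V(X)$ in the long exact sequence. There is a map $Z_i(a)\to Z_i(a+a')$ which is the identity on the source copy of $P_i$ and $U_i^{a'}$ on the target copy. It takes our lift to a lift of $y$ whose image over $V$ is zero.

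In case (ii), Lemma~\ref{lem:ss} allows us to apply this with $i=3$, $X=P$ and $y=c1_P$. We get a class in $H^0_R(Z_3(b)P)$ which vanishes over $V$. The same lemma shows that $U_2$ is nilpotent on $H_R(P)$ and on $H_V(P)$. By the long exact sequence, it is also nilpotent on $H_R(Z_3(b)P)$ and on $H_V(Z_3(b)P)$. A second application, with $i=2$ and $X=Z_3(b)P$, gives a lift $e'$ which vanishes over $V$.

\emph{Step 2: replacing $P$ by $T$.}
Take $d$ so large that $Z$ lies in cohomological degrees at most $2d-1$. In case (i), $Z$ lies in degrees at most $2a+1$, so $d>a$ suffices. By Lemma~\ref{lem:twist}, the cone of $Z\pi\colon ZT\to ZP$ is equivalent to a complex in degrees at most $-2$. So $Z\pi$ induces an isomorphism on $H^0$ with any coefficients. Let $e''\in H^0_R(ZT)$ correspond to $e'$. In case (ii) it still vanishes over $V$.

\emph{Step 3: replacing $Z$ by $F$.}
The complex $Z$ is a finite iterated cone of shifts of $Q_2$ in case (i), and of shifts of $Q_2Q_3$ in case (ii). Hence it is equivalent to a bounded complex by Lemma~\ref{lem:Q}(i), and $ZB_i\simeq0$ for $i<j$. As $B_i$ is self-adjoint up to shift, $\Hom(Z,MB_i)$ vanishes in all degrees for all $M$ and $i<j$.

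It follows that there are no non-zero maps of any degree from $Z$ to the cone of $\varepsilon$, or from $Z$ to $N_j$. For $N_j$ we use the boundedness of $Z$, which ensures that only finitely many terms matter in each degree. Consequently $\zeta=\eta_j\varepsilon\tilde\zeta$ for a map $\tilde\zeta\colon Z\to F$ of bidegree $(0,0)$.

Put $e=(\tilde\zeta T)(e'')$. Identifying $P_jP$ with $P$, we find
\[
\chi(e)1_P=(\eta_j\varepsilon\otimes\pi)(e)=(\zeta P)(e')=c1_P .
\]
Thus $\chi(e)=c$. In case (ii), $e$ vanishes over $V$ because $e''$ does.
\end{proof}

\section{A first family of examples}

Here we take $j=2$.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $\pot$ be $x^n-1$ or $x^n-x^{n-1}$, and let $V=V_{\pot,1}$. For $1\leq m\leq n$, the image of $c_m$ in $V$ is $\binom nmh^{n-m}$ or $\binom{n-1}{m-1}h^{n-m}$ respectively, and so is non-zero. We claim that
\begin{equation}\label{eq:claim}
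\chi(H^0_V(FT))=(h^\mu),\qquad\mu=\max\{n-k+1,0\}.
\end{equation}

By \eqref{eq:f}, the vector $(f_1,\ldots,f_{k-1})$ is obtained from $(c_1,\ldots,c_{k-1})$ by a triangular matrix with diagonal entries $u_1,u_1^2,\ldots,u_1^{k-1}$. Multiplying by the adjugate matrix shows that
\[
c_mu_1^{\binom k2}\in I_R\qquad\text{for }1\leq m\leq k-1 .
\]
Since $d>\binom k2$, Proposition~\ref{prop:realize}(i) puts all these $c_m$ in the image of $\chi$. Taking $m=\min\{k-1,n\}$, we see that the image over $V$ contains $h^\mu$. This proves \eqref{eq:claim} when $k>n$.

Suppose that $k\leq n$. By Proposition~\ref{prop:obstruct}, it is enough to show that $h^{n-k}u_1^m1_P\neq0$ for all $m$. We show that its image in $H_V(P^{(2)})$ is non-zero. The first page of the spectral sequence is
\[
\CC[h,c_0,u_1]\otimes\Lambda[\xi_0,\ldots,\xi_{k-1}].
\]
Give an element of bidegree $(q,r)$ the weight $q/2+r$. Then $h$, $c_0$, $u_1$ and $\xi_i$ have weights $1$, $n$, $0$ and $n-i-1$, and every differential raises weight by $1$. Each $\xi_i$ has weight at least $n-k\geq0$. So on every page, a non-zero boundary has weight at least $n-k+1$. The element $h^{n-k}u_1^m$ has weight $n-k$, and therefore survives. This proves \eqref{eq:claim}.

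The braid has writhe $2\ell-(k-1)(kd+1)$, so Lemma~\ref{lem:mu} gives
\[
\nu_{\pot,1}(K)=\binom k2d-\ell+\frac{\mu}{n-1}.
\]
The theorem follows from Lemma~\ref{lem:gornik} and Proposition~\ref{prop:cone}.
\end{proof}

To include $\tau$ in the independence statement we need its value on the same knots.

\begin{lemma}\label{lem:tau}
The knots $K$ of Theorem~\ref{thm:formula} satisfy $2\tau(K)=s_2(K)$.
\end{lemma}

\begin{proof}
For $k=2$ they are torus knots, so let $k\geq3$. Writing $\beta$ for the braid defining $K$, Theorem~\ref{thm:formula} says that $s_2(K)=\wri(\beta)+k-1$. The slice-Bennequin inequality for $\tau$ \cite{Liv}, applied to the mirror image, gives $2\tau(K)\leq\wri(\beta)+k-1$.

As $kd+1\geq6$, we can delete negative letters from $\beta$ to obtain
\[
\beta'=\sigma_1^{2\ell-1}\sigma_2^{-1}\sigma_1^{-3}\sigma_2^{-1}\cdot\sigma_{k-1}^{-1}\cdots\sigma_3^{-1},
\]
where the last product is empty if $k=3$. The closure $K'$ of $\beta'$ is the pretzel knot $P(2\ell-1,-3,2)$. This knot is quasi-alternating \cite[Theorem 3.2]{CK}, so $2\tau(K')=s_2(K')$ by \cite{MO}. Lewark \cite{Lew} computed that $s_2(P(a,-b,2))=a-b$ for odd $a>b\geq3$. Hence
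\[
2\tau(K')=2\ell-4=\wri(\beta')+k-1 .
\]
The deletions give a cobordism from $K$ to $K'$ with $\wri(\beta')-\wri(\beta)$ saddles, and $2\tau$ changes by at most that number. So $2\tau(K)\geq\wri(\beta)+k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Let $\nu_n$ denote either $-s_n/2$ for all $n$, or $\gimel_n'(0)$ for all $n$. In both cases $\nu_2=-s_2/2$. The $\nu_n$ and $-\tau$ are homomorphisms with value $-1$ on the positive trefoil. For each $k\geq2$, choose a knot as in Theorem~\ref{thm:formula}, and add $\binom k2d-\ell$ times the positive trefoil in the concordance group. The resulting class $K_k$ has
\[
(n-1)\nu_n(K_k)=\max\{n-k+1,0\}\qquad\text{for all }n\geq2 .
\]
Put $L_k=K_k-2K_{k+1}+K_{k+2}$. Then $(n-1)\nu_n(L_k)$ is $1$ if $n=k$, and $0$ otherwise. So $L=\sum m_kL_k$ realizes the sequence $(m_n)$.

Now suppose that $r(\tau+\nu_2)+\sum_nr_n\nu_n=0$ is a linear relation. By Lemma~\ref{lem:tau}, $\tau+\nu_2$ vanishes on every $L_k$. Evaluating on $L_k$ therefore gives $r_k=0$. Finally, $\tau+\nu_2=\tau-s_2/2$ is not identically zero \cite{HO}, so $r=0$.
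\end{proof}

\section{A second family of examples}

We now take $n\geq3$, $j=3$, $k=2n-1$ and $\pot=x^n-x^{n-1}$. We look for an equivariant cocycle that is optimal at the simple root $1$ and trivial at the multiple root $0$. Let $V_1=V_{\pot,1}$, and let $V_0=A/(x)=\CC$. The element $c_{n-2}$ maps to $\binom{n-1}2h^2\neq0$ in $V_1$, and to $0$ in $V_0$.

\begin{lemma}\label{lem:algebra}
The ideal $I_R$ contains a power of $u_1$ and the product of $c_{n-2}$ with a power of $u_2$. The ideal $I_{V_0}$ contains a power of $u_2$.
\end{lemma}

\begin{proof}
At a complex zero of $I_R$, the series $\sum_{m\geq1}c_mv(z)^m$ vanishes to order at least $2n-1$. If $u_1\neq0$, its order is at most $n$, because $c_n=1$. So $u_1=0$. Over $V_0$ the series is $v^n-v^{n-1}$, which has order $2n-2$ if $u_1=0$ and $u_2\neq0$. So there $u_2=0$ as well. The Nullstellensatz gives the first and last assertions.

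Let $\mathcal O$ be obtained from $R[u_1,\ldots,u_{k-1}]/I_R$ by inverting $u_2$ and then adjoining a square root of $u_2$. The second step is a free extension, so it remains to show that $c_{n-2}=0$ in $\mathcal O$.

We first complete the square in $v$. Since $v'(0)=u_1$ is nilpotent and $v''(0)=2u_2$ is a unit, Newton's method gives a nilpotent root $z_0\in\mathcal O$ of $v'$. Then $v(z)-v(z_0)=(z-z_0)^2r(z)$, where $r(0)-u_2$ is nilpotent. So $r$ has a square root in $\mathcal O[[z]]$. Put
\[
s(z)=(z-z_0)\sqrt{r(z)},\qquad y=s(z)-s(0),\qquad\kappa=2s(0).
\]
Then $y$ is $z$ times a unit, and $v=s^2-s(0)^2=y^2+\kappa y$. The relations \eqref{eq:f} become
\[
\sum_{m=1}^nc_m(y^2+\kappa y)^m\equiv0\pmod{y^{2n-1}}.
\]
The coefficients of $y^{2n-2}$, $y^{2n-3}$ and $y^{2n-4}$ give
\begin{align*}
0&=\tbinom n2\kappa^2+c_{n-1},\\
0&=\tbinom n3\kappa^3+(n-1)\kappa c_{n-1},\\
0&=\tbinom n4\kappa^4+\tbinom{n-1}2\kappa^2c_{n-1}+c_{n-2}.
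\end{align*}
Since $\binom n3\neq(n-1)\binom n2$, the first two equations imply that $\kappa^3=0$. The first and third show that $c_{n-2}$ is a multiple of $\kappa^4$, and hence zero.
\end{proof}

\begin{proposition}\label{prop:special}
Let $K=K(2n-1,3;d,\ell)$, with $d$ sufficiently large and $\ell\geq(2n-1)^2d$. Then $C(K)$ contains a homogeneous cocycle $e$ of bidegree $(\rho_{\pot,1}(K),0)$ which is not a coboundary in $C_A(K)/(x-1)$, but is a coboundary in $C_A(K)/(x)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:algebra} and Proposition~\ref{prop:realize}(ii), there is a homogeneous cocycle $e\in\F(FT)$ with $\chi(e)=c_{n-2}$ which is a coboundary over $V_0$. It has quantum degree $4$. It is not a coboundary modulo $x-1$, since $\chi(e)$ specializes to $\binom{n-1}2$ there. By Lemma~\ref{lem:mu}, it remains to show that $h\notin\chi(H^0_{V_1}(FT))$.

By Proposition~\ref{prop:obstruct}, it suffices to see that $hu_2^m$ survives in the spectral sequence for $H_{V_1}(P^{(3)})$, for every $m$. The first page is
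\[
\CC[h,c_0,u_1,u_2]\otimes\Lambda[\xi_0,\ldots,\xi_{2n-2}].
\]
This time give an element of bidegree $(q,r)$ the weight $q/2+3r/4$. Then $h$, $c_0$, $u_1$, $u_2$ and $\xi_i$ have weights
\[
1,\qquad n,\qquad\tfrac12,\qquad0,\qquad n-\tfrac i2-\tfrac34\geq\tfrac14,
\]
and every differential raises weight by $3/4$. The element $hu_2^m$ has weight $1$, so it can only be hit from weight $1/4$. The elements of that weight form $\CC[u_2]\xi_{2n-2}$. They have Hochschild degree $1$, so only the first differential can be non-zero on them. By \eqref{eq:f},
\[
\delta\xi_{2n-2}=(n-1)hu_2^{n-1}+\tbinom n2u_1^2u_2^{n-2}.
\]
No multiple of this by an element of $\CC[u_2]$ equals $hu_2^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $K$ and $e$ as in Proposition~\ref{prop:special}, and write $\rho=\rho_{\pot,1}(K)$ and $\nu=\nu_{\pot,1}(K)$. In $C_A(K)$, the cocycle $e$ is cohomologous to a cocycle in $xC_A(K)$. Let $m\geq n-1$. By \eqref{eq:kunneth}, $e^{\otimes m}$ is a cocycle of $C_A(K^{\# m})$ that is cohomologous to one in $x^{n-1}C_A(K^{\# m})$. It is not a coboundary modulo $x-1$, so it represents a non-zero multiple of $[\psi]$.

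As $e^{\otimes m}$ comes from a homogeneous element of degree $m\rho$ over $R$, every basis vector $x^ib$ occurring in it satisfies $\deg b+2i\leq m\rho$. By \eqref{eq:level}, it follows that $\gamma_t(K^{\# m})\leq tm\rho$. Combining this with \eqref{eq:gimel} and Proposition~\ref{prop:cone}, we obtain
\[
\gimel_n(K^{\# m})(t)=tm\nu-\max\Bigl\{0,\frac{3t-1}2\Bigr\}\qquad\text{for all }m\geq n-1\text{ and }t\in[0,1].
\]
The cases $m=n-1$ and $m=2n-2$ show that $J=K^{\#(n-1)}$ has the required property.
\end{proof}

\end{document}
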